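\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Traces of sets far from powers of two}
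\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,s)$ be the largest integer such that every family of at most $m(n,s)$ subsets of an $n$-set loses at most $s$ members when a suitable element is deleted from all of its sets. Piga and Sch\"ulke proved that $m(n,2^{d-1}-c)=\frac nd(2^d-c)$ for $d\mid n$ and $c\le d/4$. Li, Ma, and Rong and, independently, Reiher and Sch\"ulke extended this to $c<d$. We show that their formula is the case $q=1$ of
\[
m\bigl(n,(2^{w-1}-1)(2^w-1)^{q-1}-c\bigr)=\frac n{qw}\bigl((2^w-1)^q-c\bigr),
\]
which holds for $qw\mid n$ and $1\le c\le w-2$ whenever $w\ge(\frac12+\eps)q\log_2q$ and $w$ is large. The constant $\frac12$ is optimal. This gives exact values for integers $s$ at distance $s^{1-o(1)}$ from every power of two.

We also determine $\lim_n m(n,2^{d-1}-c)/n$ up to $O(c/d^2)$ for all $c$ between $d^{\log_2 d}$ and $2^{d-2}$. Addressing a problem of Piga and Sch\"ulke, we prove that disjoint unions of families on $d$ vertices are never extremal for large $n$ once $c$ exceeds $2^{d-(1/2-o(1))\sqrt{d\log_2d}}$. Here, too, the constant $\frac12$ is optimal.
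\end{abstract}

\maketitle

\section{Introduction}

We regard a family $\cF\subseteq 2^V$ as a hypergraph with vertex set $V$ and call its members edges. Its \emph{trace} on $U\subseteq V$ is $\cF_{|U}=\{F\cap U\colon F\in\cF\}$. The notation $(n,m)\to(a,b)$ means that every family with $n$ vertices and at least $m$ edges has a trace of size at least $b$ on some set of $a$ vertices. The case $a=n-1$ was first studied by Bondy~\cite{Bondy}. It is the subject of the following problem of F\"uredi and Pach~\cite{FP} and of Frankl and Tokushige~\cite[Problem~3.8]{FT}.

\begin{problem}
Determine the largest integer $m(n,s)$ such that $(n,m)\to(n-1,m-s)$ holds for all $m\le m(n,s)$.
\end{problem}

A family is \emph{hereditary} if it is closed under taking subsets. By a lemma of Frankl~\cite{Frankl}, the number $m(n,s)+1$ is the least size of a hereditary family on $n$ vertices in which every vertex lies in more than $s$ edges. The limit $m(s)=\lim_{n\to\infty}m(n,s)/n$ exists (see~\cite{WF}), and disjoint unions show that $m(s)\le m(n,s)/n$.

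The main general result on this problem is the following.

\begin{theorem}\label{thm:known}
If $1\le c\le d-1$ and $d\mid n$, then $m(n,2^{d-1}-c)=\frac nd(2^d-c)$.
\end{theorem}

The case $c=1$ is due to Frankl~\cite{Frankl} and the case $c=2$ to Watanabe and Frankl~\cite{WF}. Piga and Sch\"ulke~\cite{PS} proved the formula for $c\le d/4$ and showed that it fails for $c=d$. The full range was obtained by Li, Ma, and Rong~\cite{LMR} for $d\ge50$ and by Reiher and Sch\"ulke~\cite{RS} for all $d$. The values $m(2^{d-1})$ and, for $d\ge 50$, $m(2^{d-1}-d)$ were found in~\cite{WF} and~\cite{LMR}, respectively. In all these results $s$ is within $\log s+O(1)$ of a power of two; see the survey~\cite{survey}. (Logarithms are to the base $2$.)

We show that Theorem~\ref{thm:known} is the first of an infinite sequence of exact formulas, which reach much further. Let $d=qw$ and split $[d]$ into $q$ \emph{blocks} of size $w$. Let $\cT$ be the hereditary family of all subsets of $[d]$ that contain no block. Its complement is the tribes construction of Ben-Or and Linial~\cite{BL}. The number of edges of $\cT$ and the common degree of its vertices are
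\[
T=(2^w-1)^q\qquad\text{and}\qquad D=(2^{w-1}-1)(2^w-1)^{q-1}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
For every $\eps>0$ there is $w_0$ such that the following holds for all integers $w\ge w_0$ and $q\ge1$ with $w\ge(\frac12+\eps)q\log q$. If $1\le c\le w-2$, or if $q\ge2$ and $c=w-1$, then for every $n$ divisible by $d=qw$ we have
\[
m(n,D-c)=\frac nd\,(T-c).
\]
\end{theorem}

For $q=1$ this is Theorem~\ref{thm:known} with $c+1$ in place of $c$. For $q\ge 2$ the distance between $D-c$ and $2^{d-1}$ is about $(q+1)2^{d-w-1}$. This has order $2^{d/2}$ for $q=2$ and grows to $2^{d-O(\sqrt{d\log d})}$ for the largest admissible $q$.

\begin{remark}
The lower bound holds without the assumption $d\mid n$. The range of $c$ is optimal for $q\ge 2$ as well. Indeed, split $[d]$ into $w$ sets that meet each block once, and delete their complements from $\cT$. Every degree drops by $w-1$, so $m(n,D-w)\le\frac nd(T-w-1)$.
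\end{remark}

The extremal families behind both theorems are \emph{$d$-local}, that is, vertex-disjoint unions of families on $d$ vertices. Piga and Sch\"ulke~\cite[Problem~5.1]{PS} asked how far from $2^{d-1}$ such families can be extremal. In formal terms, they asked for the least $c_\star(d)$ such that
\begin{equation}\label{eq:nonlocal}
m(2^{d-1}-c)<\frac{m(d,2^{d-1}-c)}d
\end{equation}
whenever $c_\star(d)\le c\le2^{d-2}$. Our second result needs no arithmetic assumptions on $c$ or $d$.

\begin{theorem}\label{thm:second}
Let $d$ be sufficiently large and $d^{\log d}\le c\le2^{d-2}$. Put $\ell=\log c$, $L=d-\ell$, and $\Lambda=\log\frac{d^2}{\ell L}$.
\begin{enumerate}
\item\label{it:formula} With an absolute implied constant,
\[
m(2^{d-1}-c)=\frac{2^d}d-\frac{2c}{d+L+\min\{\Lambda,\,2L^2/d\}+O(1)}\,.
\]
\item\label{it:nonlocal} If $L\le(\frac12-\eps)\sqrt{d\log d}$ and $d$ is large in terms of $\eps>0$, then~\eqref{eq:nonlocal} holds.
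\end{enumerate}
\end{theorem}

The term $\Lambda$ in the minimum comes from a $d$-local construction, and the term $2L^2/d$ from a non-local one. Together, the two theorems locate the end of local behaviour.

\begin{cor}\label{cor:threshold}
We have
\[
\liminf_{d\to\infty}\frac{d-\log c_\star(d)}{\sqrt{d\log d}}=\frac12\,.
\]
Moreover, the constant $\frac12$ in Theorem~\ref{thm:main} cannot be replaced by a smaller one.
\end{cor}

\subsection{Idea of the proof}

Following Frankl~\cite{Frankl}, we let every edge share one unit of weight equally among its vertices. As in~\cite{PS}, and later in~\cite{LMR,RS}, we average these weights over clusters of $d$ vertices. In our range a vertex of small weight may have many neighbours, so clusters cannot be defined as neighbourhoods. We obtain them instead from Ellis's stability theorem~\cite{Ellis} for the edge-isoperimetric inequality.

This leaves a problem about the family $\cA$ of sets that are missing from one cluster. A vertex lying in too many missing sets needs edges that leave the cluster, and we charge for these. A linear charge for missing degree appears in~\cite{RS}; ours is concave. The degrees of $\cA$ are determined by its size and its influences. Hence we need to know how small the influences of a family of given size can be.

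We answer this with entropy. Keevash and Long~\cite{KL} observed that the isoperimetric excess of $\cA$ bounds the mutual information between two complementary parts of a random member of $\cA$, and they used this to find an influential coordinate. The excess equals the dual total correlation, for which conditioning on sets of coordinates was studied by Austin~\cite{Austin}. We choose the two parts so that each of them nearly determines the set of pivotal coordinates, and so that the errors are paid for by the excess. The resulting inequality is precise enough to force a cluster of small weight to be close to $\cT$. A direct count then shows that no small modification of $\cT$ beats our construction.

\section{Preliminaries}

We write $[d]=\{1,\dots,d\}$ and $y_+=\max\{y,0\}$. The \emph{link} of a vertex $x$ in $\cF\subseteq 2^V$ is the family $\{F\setminus\{x\}\colon x\in F\in\cF\}$ on $V\setminus\{x\}$, and its size is the degree $\deg_\cF(x)$. The \emph{weight} of $x$ is $\omega(x)=\sum_{x\in F\in\cF}1/|F|$. The weights sum to the number of non-empty edges.

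Let $e(\cG)$ be the number of pairs of members of $\cG$ that differ in exactly one element. A \emph{subcube} is a family of the form $\{G\colon G_0\subseteq G\subseteq G_1\}$. The first part of the next theorem is the edge-isoperimetric inequality (see~\cite{Harper,Hart}), and the second is due to Ellis~\cite{Ellis}.

\begin{theorem}\label{thm:iso}
Every non-empty family $\cG$ satisfies $e(\cG)\le\frac12|\cG|\log|\cG|$. For every $\eta>0$ there is $\gamma>0$ such that every $\cG$ with $e(\cG)\ge\frac12|\cG|(\log|\cG|-\gamma)$ differs from some subcube in at most $\eta|\cG|$ sets.
\end{theorem}

For hereditary $\cG$ we have $e(\cG)=\sum_{G\in\cG}|G|$, and therefore
\begin{equation}\label{eq:avg}
\frac1{|\cG|}\sum_{G\in\cG}|G|\le\frac12\log|\cG|.
\end{equation}

Let $\cR(m)$ be the hereditary family of all sets $R$ of positive integers with $\sum_{x\in R}2^{x-1}<m$. We use the following theorem of Katona~\cite{Katona}.

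\begin{theorem}\label{thm:katona}
If $f$ is non-increasing and $\cG$ is hereditary, then $\sum_{G\in\cG}f(|G|)\ge\sum_{R\in\cR(|\cG|)}f(|R|)$.
\end{theorem}

An \emph{up-set} is a family $\cA\subseteq2^{[d]}$ closed under taking supersets. Let $\cA$ be a non-empty up-set. The \emph{pivotal set} of $S\in\cA$ is $P(S)=\{x\in S\colon S\setminus\{x\}\notin\cA\}$. We always let $X$ be a uniformly random member of $\cA$ and write
\[
P=P(X),\qquad\iota_x=\PP(x\in P),\qquad a=d-\log|\cA|,\qquad h=\sum_{x\in[d]}\iota_x-a.
\]
We call $\iota_x$ the \emph{influence} of $x$ and $h$ the \emph{excess} of $\cA$. Each $S\in\cA$ differs in exactly one element from $d-|P(S)|$ members of $\cA$, so Theorem~\ref{thm:iso} gives $h\ge0$. Pairing sets that differ only in $x$ gives
\begin{equation}\label{eq:deg}
\deg_\cA(x)=\tfrac12(1+\iota_x)|\cA|.
\end{equation}
In this normalisation, the theorem of Kahn, Kalai, and Linial~\cite{KKL} reads as follows.

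\begin{theorem}\label{thm:KKL}
If $0<|\cA|\le2^{d-1}$, then $\max_x\iota_x=\Omega\bigl(\frac{\log d}d\bigr)$.
\end{theorem}

We denote entropy by $\HH$, mutual information by $\II$, and the binary entropy function by $H_2$. For the data processing inequality and Fano's inequality see~\cite{CT}. We also use the standard bounds
\[
4p(1-p)\le H_2(p)\le2\sqrt p\qquad\text{and}\qquad H_2(p)\le pM+\log(1+2^{-M})\quad(M\in\mathbb R).
\]

\section{Proof of Theorem~\ref{thm:main}}

We need four lemmas. The first two reduce the problem to up-sets on $d$ vertices, and the other two concern such up-sets.

\begin{lemma}\label{lem:weight}
Let $\cG$ be hereditary with $\ell=\log|\cG|\ge2$, and let $0\le\gamma\le1$. If the members of $\cG$ have average size at most $(\ell-\gamma)/2$, then
\[
\sum_{G\in\cG}\frac1{|G|+1}\ge\frac{2^{\ell+1}-1}{\ell+1}+\frac{\gamma^32^\ell}{15\ell^2}\,.
\]
\end{lemma}

By~\eqref{eq:avg}, one may always take $\gamma=0$.

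\begin{proof}
The sum equals $\int_0^1Z_\cG(z)\,dz$, where $Z_\cG(z)=\sum_{G\in\cG}z^{|G|}$. Fix $z\in(0,1]$ and put $\alpha=\log(1+z)$. We recall the standard induction showing that $Z_\cG(z)\ge|\cG|^\alpha$ for every hereditary $\cG$. Take a vertex that lies in $g_1\ge1$ members and is missed by $g_0$ members. Then $g_0\ge g_1$, so concavity gives
\[
(g_0+g_1)^\alpha-g_0^\alpha\le(2g_1)^\alpha-g_1^\alpha=zg_1^\alpha,
\]
which is the induction step. Thus $Z_\cG(z)\ge(1+z)^\ell$, and integration yields the first term.

Now let $z=e^{-2u}$ with $0\le u\le\gamma/\ell$. Jensen's inequality and $\cosh u\le e^{u^2/2}$ give
\[
Z_\cG(z)\ge2^\ell z^{(\ell-\gamma)/2}=(1+z)^\ell\frac{e^{\gamma u}}{\cosh^\ell u}\ge(1+z)^\ell\Bigl(1+\frac{\gamma u}2\Bigr).
\]
In this range $(1+z)^\ell\ge2^\ell/e$ and $|dz/du|\ge2/e$. So the integral exceeds the first term by at least $2^\ell e^{-2}\int_0^{\gamma/\ell}\gamma u\,du\ge\gamma^32^\ell/(15\ell^2)$.
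\end{proof}

Put $\psi(0)=0$ and $\psi(y)=2y/(\log y+4)$ for $y\ge1$. This function is increasing, and $\psi(1)=1/2$. Given a positive integer $t$, define the \emph{gain} of an up-set $\cA\subseteq2^{[d]}$ by
\[
g_t(\cA)=|\cA|-\sum_{x\in[d]}\psi(e_x),\qquad\text{where }e_x=(\deg_\cA(x)-t)_+.
\]
We call $\cA$ \emph{small} if $|\cA|\le2^{d-10}$.

\begin{lemma}\label{lem:reduction}
Let $d$ be sufficiently large, $t\le2^d/d^2$, and $g\ge0$. Suppose that $g_t(\cA)\le g$ for all small up-sets $\cA\subseteq 2^{[d]}$. Then every hereditary family $\cF$ on $n$ vertices with minimum degree at least $2^{d-1}-t$ satisfies $|\cF|-1\ge\frac nd(2^d-1-g)$.
\end{lemma}

\begin{proof}
Deleting all edges with more than $d$ vertices preserves the degree condition, so we assume that there are none. Call a $d$-set $U$ of vertices a \emph{cluster} if $|2^U\setminus\cF|\le2^{d-10}$, and call a vertex $x$ \emph{light} if $\omega(x)<2^d/d$.

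Apply Lemma~\ref{lem:weight} to the link of a vertex $x$, with $\ell=\log\deg_\cF(x)$. The first term of the bound increases with $\ell$, so
\begin{equation}\label{eq:minweight}
\omega(x)\ge\frac{2^{\ell+1}-1}{\ell+1}\ge\frac{2^d-2t-1}d\ge\frac{2^d}d-\frac{3\cdot2^d}{d^3}\,.
\end{equation}
Suppose that $x$ is light. Then $\deg_\cF(x)=(1+o(1))2^{d-1}$. Moreover, by Lemma~\ref{lem:weight} and~\eqref{eq:minweight}, the sets in the link have average size $(\ell-o(1))/2$. By Theorem~\ref{thm:iso} the link differs in $o(2^d)$ sets from a subcube $\{G\colon G_0\subseteq G\subseteq G_1\}$. The set $W=G_1\setminus G_0$ must have $d-1$ elements. The link is hereditary, so it contains all but $o(2^d)$ subsets of $W$, and $W\cup\{x\}$ is a cluster. Thus every light vertex lies in a cluster.

Call a vertex \emph{shared} if it lies in at least two clusters. Let $V_0$ be the union of the clusters without shared vertices. These clusters are disjoint from all other clusters.

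Let $U$ be one of them, and consider the small up-set $\cA=2^U\setminus\cF$. A vertex $x\in U$ lies in some number $f\ge e_x$ of edges that are not contained in $U$. Order the vertices outside $U$, and group these $f$ edges according to their first vertex $y\notin U$. Removing $x$ and $y$ turns each group into a hereditary family. So if $f\ge 1$, then by~\eqref{eq:avg} the $f$ edges have average size at most $2+\frac12\log f$. By convexity they contribute at least $\psi(f)\ge\psi(e_x)$ to $\omega(x)$. Hence
\[
\sum_{x\in U}\omega(x)\ge2^d-1-g_t(\cA)\ge2^d-1-g.
\]

It remains to show that the vertices outside $V_0$ have average weight at least $2^d/d$. Let $x$ lie in distinct clusters $U$ and $U'$. Count the edges at $x$ inside $U$, and those inside $U'$ that contain a fixed vertex of $U'\setminus U$. This gives $\deg_\cF(x)\ge2^{d-1}+2^{d-2}-2^{d-9}$, and so $\omega(x)\ge1.4\cdot2^d/d$ by Lemma~\ref{lem:weight}.

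Every light vertex $y\notin V_0$ lies in a cluster with a shared vertex $x$. Choose such an $x$ and move the amount $3\cdot2^d/d^3$ from $x$ to $y$. At least $2^{d-3}$ edges contain both $x$ and $y$. Hence a given $x$ is chosen at most $d\deg_\cF(x)/2^{d-3}\le d^2\omega(x)/2^{d-3}$ times, and it loses at most $24\,\omega(x)/d$. In view of~\eqref{eq:minweight}, every vertex outside $V_0$ now has weight at least $2^d/d$.
\end{proof}

The next lemma says that an up-set whose influences barely exceed $\theta$ has excess at least about $\log(1/\theta)$. If this is nearly tight, then the number $r$ below is small, and the entropy of the pivotal set is at most about $h$.

\begin{lemma}\label{lem:influence}
Let $\cA\subseteq2^{[d]}$ be a non-empty up-set such that $a$ is sufficiently large and $h\le a$. Then there is $r\ge0$ with the following properties.
\begin{enumerate}
\item\label{it:excess} For all $\theta\in[a^{-2},2/3]$,
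\[
h\ge\biggl(1-\frac{\sum_x(\iota_x-\theta)_+}{(1-\theta)(a-2a^{3/4})}\biggr)\log\frac1\theta+\frac ra-a^{-100}.
\]
\item\label{it:entropy} $\HH(P)\le h+2\sqrt r+dr+a^{-100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=a^{1/4}$ and $b=a-2M^3$. For $R\subseteq[d]$, choose $X'$ uniformly among the members of $\cA$ that agree with $X$ on $R$. Independently, given $X$, choose $X''$ uniformly among those that agree with $X$ outside $R$. Both $Y=P(X')$ and $Z=P(X'')$ have the same distribution as $P$. Put
\[
r=\EE|Y\triangle P|+\EE|Z\triangle P|.
\]
Then $r=2v(R)+2v([d]\setminus R)$, where $v(R)=\sum_x\EE\operatorname{Var}(\mathbf 1_{x\in P}\mid X\cap R)$.

\smallskip
\emph{Step 1: the choice of $R$.} Let $\EE_\tau$ denote the average over sets $R$ that contain each element independently with probability $\tau$, and put $\varphi(\tau)=\EE_\tau\HH(X\cap R)$. The derivative
\[
\varphi'(\tau)=\sum_x\EE_\tau\HH\bigl(\mathbf 1_{x\in X}\mid X\cap(R\setminus\{x\})\bigr)
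\]
is non-increasing. The set $X\setminus\{x\}$ determines whether $x\in P$. Given this set, the bit $\mathbf 1_{x\in X}$ equals $1$ if $x\in P$ and is uniform otherwise. Hence $\varphi'(1)=\sum_x(1-\iota_x)$. So $\rho=\varphi'-\varphi'(1)$ is non-negative and non-increasing, and $\int_0^1\rho=h$.

Given $X\cap(R\setminus\{x\})$, let $u$ be the conditional probability of $x\in P$. Then $x\in X$ has conditional probability $(1+u)/2$, and $H_2\bigl(\frac{1+u}2\bigr)-(1-u)\ge u(1-u)$. Conditioning on all of $X\cap R$ does not increase the expected variance, so $\EE_\tau v(R)\le\rho(\tau)$. Writing $\Gamma(\tau)=\int_\tau^1\rho$, we obtain for $\tau\le1/2$ that $\EE_\tau r\le4\rho(\tau)$ and
\[
\EE_\tau\II(Y;Z)\le\EE_\tau\II(X\cap R;X\setminus R)=\varphi(\tau)+\varphi(1-\tau)-\varphi(1)\le h-\Gamma(\tau).
\]
Next,
\[
\int_0^{1/2}Me^{M\tau}\Bigl(\frac{\rho(\tau)}M-\Gamma(\tau)\Bigr)d\tau=h-e^{M/2}\Gamma(1/2)\le h.
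\]
Hence some $\tau\le1/2$ satisfies $\rho(\tau)/M-\Gamma(\tau)\le h/(e^{M/2}-1)\le a^{-101}$. We can therefore fix $R$ such that
\begin{equation}\label{eq:cut}
\II(Y;Z)+\frac r{4M}\le h+a^{-101}.
\end{equation}
Since $\PP(Y\ne Z)\le r$, Fano's inequality gives $\HH(Y\mid Z)\le2\sqrt r+dr$. As $\HH(P)=\II(Y;Z)+\HH(Y\mid Z)$, this proves~(\ref{it:entropy}).

\smallskip
\emph{Step 2: the pivotal set is rarely small.} Let $n_1$ and $n_2$ be the numbers of members of $\cA$ that agree with $X$ on $R$ and outside $R$, respectively. These members form up-sets on $[d]\setminus R$ and on $R$. Both have non-negative excess, so $n_1n_2\ge2^{d-J}$, where
\[
J=\EE\bigl(|Y\setminus R|+|Z\cap R|\bigm|X\bigr).
\]
The number $n_1$ depends only on $X\cap R$, and it sums to $|\cA|$ over the possible values of $X\cap R$. The same holds for $n_2$ and $X\setminus R$. Thus $\EE n_1n_2\le|\cA|$, and so $\EE2^{a-J}\le1$. We also have $\EE\bigl|J-|P|\bigr|\le r$. Two applications of Markov's inequality yield
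\begin{equation}\label{eq:tail}
\PP(|P|<b)\le2^{-M^3}+r/M^3.
\end{equation}

\smallskip
\emph{Step 3: a lower bound on $\II(Y;Z)$.} If $|Y|\ge b$, let $\xi$ be a uniformly random element of $Y$. Otherwise put $\xi=0$. By~\eqref{eq:tail} and $\EE|Y\setminus Z|\le r$, the probability $p=\PP(\xi\notin Z)$ is at most $2^{-M^3}+2r/M^3$. The numbers $\pi_x=\PP(\xi=x\text{ and }x\in Z)$ sum to $1-p$ and satisfy $\pi_x\le\iota_x/b$.

Let $p_x=\PP(x\in Z\mid\xi=x)$. Apply the data processing inequality to the event $x\in Z$. It shows that the distribution of $Z$ given $\xi=x$ has relative entropy at least $p_x\log(1/\iota_x)-H_2(p_x)$ with respect to the distribution of $Z$. We average over $\xi$ and use the concavity of $H_2$ to get
\begin{align*}
\II(Y;Z)\ge\II(\xi;Z)&\ge\sum_x\pi_x\log\frac1{\iota_x}-H_2(p)\\
&\ge(1-p)\log\frac1\theta-\frac1b\sum_{x\colon\iota_x>\theta}\iota_x\log\frac{\iota_x}\theta-H_2(p).
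\end{align*}
By convexity, $y\log(y/\theta)\le\frac{y-\theta}{1-\theta}\log(1/\theta)$ for $\theta\le y\le1$. Furthermore, $\log(1/\theta)\le M$, and so
\[
p\log\frac1\theta+H_2(p)\le2Mp+2^{1-M}\le\frac{4r}{M^2}+a^{-101}.
\]
Since $\frac1{4M}-\frac4{M^2}\ge\frac1a$, comparison with~\eqref{eq:cut} proves~(\ref{it:excess}).
\end{proof}

Our last lemma translates a large gain into bounds on the influences and on the excess.

\begin{lemma}\label{lem:gain}
Let $\lambda>0$, $g=2td/(d+\lambda)$, and $a_*=d-\log g$. Let $\cA$ be a small up-set with $g_t(\cA)\ge g$, and put $\sigma=1-g/|\cA|\in[0,1)$. Then
\begin{align}
\sum_x(\iota_x-\lambda/d)_+&\le\sigma(d-a+4),\label{eq:gain1}\\
a+h&\le\lambda-\sigma(\lambda+a-4).\label{eq:gain2}
\end{align}
Moreover, if $\lambda\to\infty$ and $a_*=(1+o(1))\lambda$, then $\sigma=o(1)$ and $a_*-2\sigma\le a\le a_*$.
\end{lemma}

\begin{proof}
Let $\theta=2t/|\cA|-1$, so that $d\theta=\lambda-\sigma(d+\lambda)$. By~\eqref{eq:deg} we have $e_x=\frac12|\cA|(\iota_x-\theta)_+$. Since $e_x\le|\cA|=2^{d-a}$,
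\[
\sigma|\cA|\ge\sum_x\psi(e_x)\ge\frac{|\cA|}{d-a+4}\sum_x(\iota_x-\theta)_+.
\]
This implies~\eqref{eq:gain1} because $\theta\le\lambda/d$. It implies~\eqref{eq:gain2} because $a+h\le d\theta+\sum_x(\iota_x-\theta)_+$.

As $a\ge10$ and $h\ge0$, inequality~\eqref{eq:gain2} gives $1-\sigma\ge a/\lambda\ge1/\lambda$. Hence $a=a_*+\log(1-\sigma)\ge a_*-\log\lambda$. Under the additional assumptions it follows that $1-\sigma\ge a/\lambda=1-o(1)$, and then $\log(1-\sigma)\ge-2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known} we may assume $q\ge2$. Delete $c-1$ maximal edges from $\cT$ and take $n/d$ vertex-disjoint copies of the result. This hereditary family has minimum degree at least $D-c+1$ and $\frac nd(T-c)+1$ edges, which proves the upper bound.

For the lower bound, all asymptotic notation refers to $w\to\infty$ with $\eps$ fixed, uniformly in $q$ and $c$. Note that $2w\le d\le w^2$. Put
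\[
t=2^{d-1}-D+c-1\qquad\text{and}\qquad K=2^d-T.
\]
Then
\begin{equation}\label{eq:Kt}
K=q2^{d-w}\bigl(1+O(w2^{-w})\bigr)\qquad\text{and}\qquad 2t-K=2^{d-w}\bigl(1+O(w2^{-w})\bigr),
\end{equation}
because $2t-K=(2^w-1)^{q-1}+2(c-1)$. In particular, $t\le2^d/d^2$. We shall prove two claims.

\begin{claim}\label{cl:stable}
Let $\cA$ be a small up-set with $g_t(\cA)\ge K$. After a permutation of $[d]$ we have $|\cA\cap\cT|\le2^{d-w-20}$.
\end{claim}

\begin{claim}\label{cl:exact}
Every up-set $\cA$ with $|\cA\cap\cT|\le2^{d-w-20}$ satisfies $g_t(\cA)\le K+c-1$.
\end{claim}

Together they allow us to apply Lemma~\ref{lem:reduction} with $g=K+c-1$. Since $2^d-1-g=T-c$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:stable}]
Apply Lemma~\ref{lem:gain} with $g=K$. By~\eqref{eq:Kt} we have $\lambda=w+O(w^{-90})$ and $a_*=w-\log q+O(w^{-90})$. Hence $\sigma=o(1)$ and $a_*-2\sigma\le a\le a_*$, and~\eqref{eq:gain2} gives
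\[
h\le\log q-(2-o(1))\sigma w+O(w^{-90}).
\]
In particular $h\le a$, and we can apply Lemma~\ref{lem:influence} with $\theta=\lambda/d$. Here
\[
d-a+4=(1+o(1))(d-w)\qquad\text{and}\qquad(1-\theta)(a-2a^{3/4})=(1+o(1))\frac{d-w}q\,.
\]
So~\eqref{eq:gain1} leads to
\[
h\ge\log q-(1+o(1))\sigma q\log q+\frac ra-O(w^{-90}).
\]
By hypothesis $q\log q\le2w/(1+2\eps)$. The two bounds on $h$ therefore imply $\sigma w+r/a=O(w^{-90})$. Put $\eta=w^{-40}$. From~\eqref{eq:gain1}, \eqref{eq:gain2}, and Lemma~\ref{lem:influence}(\ref{it:entropy}) we now get
\begin{gather*}
a=w-\log q+O(\eta),\qquad\max_x\iota_x\le\frac1q+O(\eta),\\
\EE|P|=a+h\le w+O(\eta),\qquad\HH(P)\le h+O(\eta).
\end{gather*}

For $B\subseteq[d]$ let $\beta_B=\PP(P=B)$ and $\delta_B=2^{|B|-a}\beta_B$. Then $\delta_B$ is the proportion of supersets of $B$ that belong to $\cA$ and have pivotal set $B$. Thus $\delta_B\le1$, while
\[
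\EE\log(1/\delta_P)=\HH(P)-h=O(\eta).
\]
Call $B$ \emph{dense} if $\delta_B\ge0.9$. It follows that $P$ is dense with probability $1-O(\eta)$. A dense set $B$ is non-empty, and so
\begin{equation}\label{eq:dense}
\frac{0.8}q\,2^{w-|B|}\le\beta_B\le\max_x\iota_x\le\frac1q+O(\eta).
\end{equation}
This forces $|B|\ge w$. Consequently $\PP(|P|<w)=O(\eta)$, and the bound on $\EE|P|$ yields $\PP(|P|>w)=O(w\eta)$.

So with probability $1-O(w\eta)$ the set $P$ is a dense $w$-set. By the upper bound in~\eqref{eq:dense} there are at least $q$ dense $w$-sets. They are pairwise disjoint, since a common vertex of two of them would have influence at least $1.6/q$. We may therefore take them to be the blocks of $\cT$. Then $|\cA\cap\cT|=O(w\eta)|\cA|=o(2^{d-w})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
The difference between $2^{[d]}\setminus\cA$ and $\cT$ is recorded by the families
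\[
\cM=\{[d]\setminus S\colon S\in\cA\cap\cT\}\qquad\text{and}\qquad\cS=2^{[d]}\setminus(\cA\cup\cT).
\]
Every member of $\cM$ meets all blocks, and $\cM$ is closed under passing to subsets that still meet all blocks. Every member of $\cS$ contains a block, and $\cS$ is closed under passing to subsets that still contain a block.

Let $j=|\cM|$, $k=|\cS|$, and $\Delta=j-k-(c-1)$. Then $|\cA|=K+c-1+\Delta$, so we have to show that $\sum_x\psi(e_x)\ge\Delta$. We may assume $\Delta\ge1$, and then $k<j$. By the definition of $t$,
\begin{equation}\label{eq:ex}
e_x=\bigl(\Delta+k-\deg_\cM(x)-\deg_\cS(x)\bigr)_+\le j.
\end{equation}

\smallskip
\emph{Case 1: $\Delta+k\ge5\log d$.} Write $\log j=d-w-u$, where $u\ge20$. Group the members of $\cS$ by the first block they contain. Removing this block makes each group hereditary. So by~\eqref{eq:avg} the members of $\cS$ have average size at most $w+\frac12\log j$.

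For $M\subseteq[d]$ let $\nu(M)$ be the number of blocks that meet $M$ in exactly one vertex, and let $\bar\nu$ be the average of $\nu$ over $\cM$. We have $e(\cM)=\sum_{M\in\cM}(|M|-\nu(M))$. So by Theorem~\ref{thm:iso} the members of $\cM$ have average size at most $\mu=\frac12\log j+\bar\nu$. Clearly $\bar\nu\le q$. In addition, Jensen's inequality gives
\[
2^{w\bar\nu/2}\le\frac1j\sum_{M\subseteq[d]}2^{w\nu(M)/2}\le\frac{2^d}j\bigl(1+w2^{-w/2}\bigr)^q\le2^{w+u+1},
\]
whence $\bar\nu\le2+2(u+1)/w\le u/4$. We sum~\eqref{eq:ex} over all $x$ and use $j\le\Delta+k+w$ to obtain
\begin{align*}
\sum_xe_x&\ge\Delta(d-\mu)+k\bigl(d-\mu-w-\tfrac12\log j\bigr)-w\mu\\
&\ge\Delta\bigl(\tfrac12\log j+w\bigr)+\tfrac34u(\Delta+k)-w\mu.
\end{align*}

We check that $\frac34u(\Delta+k)\ge w\mu$. If $j\ge d^3$, this follows from $\Delta+k\ge j-w$ and $\mu\le d$. If $j<d^3$, then $u\ge d/3$ and $w\mu\le w(q+2\log d)\le d(1+\log d)$, so it follows from the assumption of this case. Hence $\sum_xe_x\ge\Delta(\frac12\log j+2)$. Since $e_x\le j$, we conclude that $\sum_x\psi(e_x)\ge\Delta$.

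\smallskip
\emph{Case 2: $\Delta=1$ and $k=0$.} Here $j=c\le w-1$. If a vertex $x$ of a block $B$ has $\deg_\cM(x)\ge1$, then some $M\in\cM$ satisfies $M\cap B=\{x\}$. So every block contains a vertex with $\deg_\cM(x)=0$, and this vertex has $e_x=1$. Thus $\sum_x\psi(e_x)\ge q/2\ge1$.

\smallskip
\emph{Case 3: $2\le\Delta+k<5\log d$.} Now $j\le(1+o(1))w$. No member of $\cS$ contains two blocks, since otherwise $k\ge2^w$. As $q\ge2$, some block $B$ is contained in at most $k/2$ members of $\cS$. If $x\in B$ lies in a member of $\cS$ containing another block $B'$, then $B'\cup\{x\}\in\cS$. Hence all but at most $k$ vertices $x\in B$ satisfy $\deg_\cS(x)\le\lfloor k/2\rfloor$.

A vertex $x\in B$ with $\deg_\cM(x)\ge2$ lies in a member of $\cM$ that meets $B$ only in $x$. It also lies in another member that meets $B$ in at most two vertices. So the sum of $1/|M\cap B|$ over all $M\in\cM$ containing $x$ is at least $3/2$. These sums add up to $j$ as $x$ ranges over $B$, and hence there are at most $2j/3$ such vertices.

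By~\eqref{eq:ex}, at least $w-k-2j/3\ge w/4$ vertices of $B$ satisfy $e_x\ge\Delta-1+\lceil k/2\rceil\ge1$. Therefore $\sum_x\psi(e_x)\ge w/8\ge\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

For general $c$ and $d$ there is no suitable partition of $[d]$ into blocks. In the local constructions we use the following weighted cover instead.

\begin{lemma}\label{lem:cover}
Let $d$ be sufficiently large, $J=\lceil\log d\rceil$, and $20\le\kappa\le40$. Let $w_0,\dots,w_J$ be integers between $\frac12(\log d)^2$ and $0.6d$ with $|w_j-w_0|\le j$. Then there are non-empty families $\cB_j$ of $w_j$-subsets of $[d]$, for $0\le j\le J$, with at most $d$ members in total, such that
\begin{enumerate}
\item\label{it:load} $\kappa-12/d\le\sum_j2^{-j}\deg_{\cB_j}(x)\le\kappa$ for all $x\in[d]$;
\item\label{it:total} $\sum_j2^{-j}|\cB_j|=d\kappa/(w_0+O(1))$;
\item\label{it:far} $|B\setminus B'|\ge10\log d$ for any two of the chosen sets $B$ and $B'$.
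\end{enumerate}
\end{lemma}

\begin{proof}
We first prescribe the degrees $n_j(x)=\deg_{\cB_j}(x)$. For $j=0,\dots,J$ in turn, choose them so that
\[
\sum_{i\le j}2^{j-i}n_i(x)\in\bigl\{\lfloor2^j\kappa\rfloor-11,\ \lfloor2^j\kappa\rfloor-10\bigr\}\qquad\text{for all }x
\]
and $b_j=\sum_xn_j(x)/w_j$ is an integer. The latter is possible because $w_j\le d$. The numbers $n_0(x)$ lie in $[9,30]$ and differ by at most $1$, and $9\le n_j(x)\le13$ for $j\ge1$. Hence
\[
\frac9{13}\cdot\frac{w_j}d\le\frac{n_j(x)}{b_j}\le\frac{13}9\cdot\frac{w_j}d\le\frac{13}{15}\,.
\]
Also $b_j=O(d/w_0)$, so $\sum_jb_j\le d$. Any families with these degrees satisfy~(\ref{it:load}). Summing over $x$ gives $w_0\sum_j2^{-j}b_j=d\kappa+O(d/w_0)$, which is~(\ref{it:total}).

To construct the families, start with $b_j$ empty sets on each level $j$. Put each vertex $x\le d/2$ into $n_j(x)$ of these sets, uniformly at random and independently for all $x$ and $j$. A set $B$ on level $j$ then lacks some number $f_B$ of vertices, and
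\[
\EE f_B=\mu_j:=\sum_{x>d/2}n_j(x)/b_j\ge w_j/3.
\]
For any other set $B'$, each $x\le d/2$ lies in $B\setminus B'$ with probability at least $\frac2{15}n_j(x)/b_j$. Since $w_j\ge\frac12(\log d)^2$, Chernoff's inequality and the union bound give an outcome in which~(\ref{it:far}) holds and $0\le f_B\le1.1\mu_j$ for all $j$ and all $B$ on level $j$.

On level $j$, consider the matrix with entries $n_j(x)f_B/(b_j\mu_j)$, where $x>d/2$. Its entries lie in $[0,1]$, its row sums are the integers $n_j(x)$, and its column sums are the integers $f_B$. By the integrality theorem for flows there is a $0$--$1$ matrix with the same sums. We use it to place the remaining vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $t=c-1$, $\lambda_0=L+\min\{\Lambda,2L^2/d\}$, and $G=2^d-1-d\cdot m(2^{d-1}-c)$. Part~(\ref{it:formula}) is equivalent to
\begin{equation}\label{eq:G}
G=\frac{2td}{d+\lambda_0}+O\Bigl(\frac td\Bigr).
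\end{equation}
The minimum in $\lambda_0$ equals $2L^2/d$ if $L\le\sqrt d$, and it equals $\Lambda$ if $L\ge d^{2/3}$. For $L>d/2$ we write $\ell_0=d-\lambda_0=\ell-\log(d/\ell)+O(1)$. The main term in~\eqref{eq:G} is then $t+t\ell_0/(2d-\ell_0)$.

Below, $C$ is a sufficiently large absolute constant and $d$ is large in terms of $C$. The $O(1)$ terms that we compare with $C$ do not depend on it.

\smallskip
\emph{Upper bound on $G$ for $L\le\sqrt d$.} Here Frankl's argument~\cite{Frankl} suffices. The subsets of $[d-1]$ missing from $\cR(2^{d-1}-t)$ are the complements of the members of $\cR(t)$. So by Theorem~\ref{thm:katona}, in a hereditary family every vertex of degree at least $2^{d-1}-t$ has weight at least
\[
\frac{2^d-1}d-t\,\EE\frac1{d-|R|}\,,
\]
where $R$ is uniform in $\cR(t)$. Let $b=\lceil\log t\rceil$, $A=d-b/2$, and $Y=|R|-b/2$. Then
\[
\frac1{d-|R|}=\frac1A+\frac Y{A^2}+\frac{Y^2}{A^2(A-Y)}\,.
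\]
We have $\EE Y\le0$ by~\eqref{eq:avg}. The family $\cR(t)$ consists of at least half of the subsets of $[b]$, so $\EE Y^2\le b/2$ and $\PP(Y>d/4)=e^{-\Omega(d)}$. Hence the last term has expectation $O(d^{-2})$. Thus $G\le td/A+O(t/d)$, and $2A=d+\lambda_0+O(1)$.

\smallskip
\emph{Upper bound on $G$ for $\sqrt d<L\le d/2$.} Let $\lambda=\lambda_0-C$ and $g=2td/(d+\lambda)$. By Lemma~\ref{lem:reduction} it suffices to rule out a small up-set with gain at least $g$. Suppose there is one. In Lemma~\ref{lem:gain} we have $a_*=L+O(1)$, so $\sigma=o(1)$ and $a=L+O(1)$. With $y=\sigma d/L$, inequality~\eqref{eq:gain2} gives
\begin{equation}\label{eq:tradeoff}
h+y\cdot\frac{2L^2}d\le\lambda-L+O(1)=\min\Bigl\{\Lambda,\frac{2L^2}d\Bigr\}-C+O(1).
\end{equation}
Hence $y\le1$ and $h\le a$. Apply Lemma~\ref{lem:influence}(\ref{it:excess}) with $\theta=\lambda/d$, for which $\log(1/\theta)=\Lambda+O(1)$. Together with~\eqref{eq:gain1} it yields
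\[
h\ge\bigl(1-y-O(L^{-1/4})\bigr)\log\frac1\theta-1\ge(1-y)\Lambda-O(1).
\]
This contradicts~\eqref{eq:tradeoff}.

\smallskip
\emph{Upper bound on $G$ for $L>d/2$.} Let $k_1=t(\ell_0+C)/(2d-\ell_0-C)$. Then $\log k_1=\ell_0+O(1)$, and so
\[
t+k_1=\frac{2dk_1}{\ell_0+C}\le d\psi(k_1).
\]
By Lemma~\ref{lem:reduction} it suffices to show that every small up-set $\cA$ has gain at most $t+k_1$. We may assume that $|\cA|=t+k$ with $k>k_1$.

The complements of the members of $\cA$ form a hereditary family $\cN$, and $e_x=(k-\deg_\cN(x))_+$. Applying~\eqref{eq:avg} and convexity to the links of $\cN$ gives $|\cN|\ge\sum_x\psi(\deg_\cN(x))$. Since $\psi(y)$ increases and $\psi(y)/y$ decreases, we have $\psi(e_x)+\psi(\deg_\cN(x))\ge\psi(k)$. Therefore $g_t(\cA)\le2(t+k)-d\psi(k)$. On $[k_1,2^{d-10}]$ we have $\psi'(y)\ge2/(\log y+6)\ge2/d$, and hence
\[
g_t(\cA)\le2(t+k_1)-d\psi(k_1)\le t+k_1.
\]

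\smallskip
\emph{A non-local construction for $L\le d^{2/3}$.} Start with $\cR(2^d-2t)$ on $[d]$. The number of missing sets containing $x$ equals the number of integers in $[0,2t)$ whose binary digit of value $2^{x-1}$ is zero. So the degree of $x$ falls short of $2^{d-1}-t$ by some $e_x\le\min\{t,2^x\}$.

For every $x$ and every term $2^b$ in the binary expansion of $e_x$, introduce two coordinates with ranges $[b+1]$ and $[2]$. Take vertex-disjoint copies of $\cR(2^d-2t)$, indexed by the product of all these ranges. For every line in the direction of a coordinate belonging to $x$, add all subsets of the set of copies of $x$ on that line. The two coordinates for $2^b$ raise the degree of each copy of $x$ by $(2^b-1)+1$, and they create at most $2^{b+1}/(b+1)$ new edges per copy. The resulting family is hereditary and has minimum degree at least $2^{d-1}-t$.

A vertex $x\le\ell$ accounts for $O(2^x/x)$ new edges per copy, which gives $O(t/d)$ in total. Each of the other at most $L+1$ vertices accounts for at most
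\[
\frac{2e_x}{\ell+1}+\sum_{0\le b\le\ell}\frac{2^{b+1}(\ell-b)}{(\ell+1)(b+1)}\le\frac{2t}\ell+O\Bigl(\frac t{d^2}\Bigr).
\]
Since $(L/d)^3\le1/d$, we arrive at
\begin{equation}\label{eq:construction}
G\ge2t\Bigl(1-\frac L{d-L}\Bigr)-O\Bigl(\frac td\Bigr)\ge\frac{2td}{d+L+2L^2/d}-O\Bigl(\frac td\Bigr).
\end{equation}

\smallskip
\emph{A local construction for $\sqrt d<L\le d/2$.} If an up-set $\cA$ has all degrees at most $t$, then disjoint copies of $2^{[d]}\setminus\cA$ show that $G\ge|\cA|$. Let $\lambda=L+\Lambda+C$ and $K=2td/(d+\lambda)$. Write
\[
2t-K=K\lambda/d=\kappa2^{d-w}
\]
with $20\le\kappa<40$ and an integer $w$. Then $w=L+\Lambda+O(1)$. Apply Lemma~\ref{lem:cover} with $w_j=w+j$. By~(\ref{it:total}), the numbers $2^{d-|B|}$ sum to $K\lambda/(w+O(1))\ge K$ over all chosen sets $B$. No level is empty, so every multiple of $2^{d-w-J}$ between $0$ and this total is a subsum. Hence there is a subfamily $\cB$ with
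\[
K-O(t/d)\le\sum_{B\in\cB}2^{d-|B|}\le K.
\]
Let $\cA$ consist of all supersets of members of $\cB$. By~(\ref{it:load}) its degrees are at most $\frac12(K+\kappa2^{d-w})=t$. By~(\ref{it:far}), at most a $d^{-9}$ fraction of the supersets of any $B\in\cB$ contain another member of $\cB$. Thus $G\ge K-O(t/d)$.

\smallskip
\emph{A local construction for $L>d/2$.} Let $k=t(\ell_0-C)/(2d-\ell_0+C)$, and write $k=\kappa2^{w-1}$ with $20\le\kappa<40$ and an integer $w$. Then $w=\ell_0+O(1)$. Apply Lemma~\ref{lem:cover} with $w_j=w-j$, and let $\cN$ consist of all subsets of the chosen sets. By~(\ref{it:load}) and~(\ref{it:far}), its minimum degree is at least $k'=\lceil(1-1/d)k\rceil$. By~(\ref{it:total}),
\[
|\cN|\le\frac{2dk}{\ell_0+O(1)}\le\Bigl(1-\frac1d\Bigr)\frac{2dk}{\ell_0-C}=\Bigl(1-\frac1d\Bigr)(t+k)\le t+k'.
\]
Extend $\cN$ to a hereditary family on $[d]$ with exactly $t+k'$ members. Their complements form an up-set with all degrees at most $t$, so $G\ge t+k'$. This completes the proof of~\eqref{eq:G}.

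\smallskip
\emph{Proof of part~(\ref{it:nonlocal}).} Suppose that~\eqref{eq:nonlocal} fails. Then there is an up-set $\cA\subseteq 2^{[d]}$ of size $G$ with all degrees at most $t$. By~\eqref{eq:deg} and~\eqref{eq:construction}, we have $t\le|\cA|\le2t\le2^{d-1}$ and $\max_x\iota_x\le\lambda/d$ for some $\lambda=L+2L^2/d+O(1)$. Consequently
\[
a=L+O(1)\qquad\text{and}\qquad h\le2L^2/d+O(1).
\]
Theorem~\ref{thm:KKL} shows that $L=\Omega(\log d)$. So Lemma~\ref{lem:influence}(\ref{it:excess}) applies with $\theta=\max\{\lambda/d,a^{-2}\}$, and it gives
\[
h\ge\min\{\log(d/L),\,2\log L\}-O(1).
\]
If $L\le\sqrt d$, the lower bound on $h$ tends to infinity while the upper bound is $O(1)$. Otherwise the lower bound is $(\frac12-o(1))\log d$, and the upper bound is at most $2(\frac12-\eps)^2\log d+O(1)$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
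By Theorem~\ref{thm:second}(\ref{it:nonlocal}), the limit inferior is at least $\frac12$. Fix $\alpha>0$, let $q\to\infty$, and put $w=\lceil\alpha q\log q\rceil$ and $d=qw$. Write $D-1=2^{d-1}-c$. Since $\log d=(2+o(1))\log q$, we have
\[
d-\log c=w-\log q+O(1)=\bigl(\sqrt{\alpha/2}+o(1)\bigr)\sqrt{d\log d}\,.
\]
If $\alpha>\frac12$, then~\eqref{eq:nonlocal} fails for this $c$ by Theorem~\ref{thm:main}, so $c_\star(d)>c$. Letting $\alpha$ tend to $\frac12$ proves the first assertion. If $\alpha<\frac12$, then Theorem~\ref{thm:second}(\ref{it:nonlocal}) gives $m(D-1)<m(d,D-1)/d\le(T-1)/d$. So the formula of Theorem~\ref{thm:main} fails for all large $n$.
\end{proof}

\section{Further Remarks and Open Problems}

Our upper bound on $c_\star(d)$ holds for all large $d$. The matching lower bound is proved only when $d$ has a divisor slightly above $\frac12\sqrt{d\log d}$. Other divisors give weaker bounds. For instance, if $d$ is large and has a divisor $q$ with $2\le q\le d^{1/3}$, then Theorem~\ref{thm:main} yields $c_\star(d)>2^{d-d/q}$. For prime $d$ we have no comparable lower bound, although the constructions in the previous section show that $d$-local families are optimal up to $O(c/d^2)$ edges per vertex whenever $d^{\log d}\le c\le2^{d-\frac12\sqrt{d\log d}}$.

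\begin{problem}
Is the limit inferior in Corollary~\ref{cor:threshold} a limit?
\end{problem}

We have not tried to make $w_0$ explicit. Reiher and Sch\"ulke~\cite{RS} report that $m(20)=8$, which agrees with the formula of Theorem~\ref{thm:main} for $q=2$, $w=3$, and $c=1$. For $q=3$, $w=2$, and $c=1$ the formula would give $13/3$, whereas $m(8)=17/4$ by~\cite{WF}.

\begin{problem}
Determine all pairs $(q,w)$ for which $m(D-1)=(T-1)/(qw)$.
\end{problem}

\end{document}
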